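\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\HR{\mathcal R}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title{Invariant measures of critical branching random walks\\ with arbitrary motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all cluster-invariant point processes of a critical branching random walk on $\R^d$ or $\Z^d$, in every dimension and for every aperiodic motion law. They are the mixtures of the equilibria built from Poisson processes with constant or exponential intensities. The point process is only assumed to be locally finite. The offspring law $\mu$ has to satisfy a tail condition, which holds when $\mu$ has a second moment and when $\mu(k)\sim ck^{-2-\beta}$. This condition can be dropped if all the Poisson systems in question persist. In general it is optimal: for every $\mu$ which violates it, we construct a symmetric motion for which the Poisson systems die out and yet a non-trivial invariant point process exists. These results extend a theorem of Rapenne on Gaussian, finite-range and stable motions in high dimension. The classification rests on concavity and on Deny's theorem, and needs no estimate on transition probabilities.
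\end{abstract}

\section{Introduction}

\subsection{Definition of the model and first notation}

Let $G=\R^{d_1}\times\Z^{d_2}\subset\R^d$, where $d=d_1+d_2\ge1$, and let $dx$ be the Haar measure of $G$. The \emph{offspring law} $\mu$ is a probability measure on $\N=\{0,1,\dots\}$ with mean $1$ and $\mu(1)<1$. We write $N$ for a random variable with law $\mu$. The \emph{motion law} $\cP$ is a probability measure on $G$, and $(S_n)$ is the random walk with steps $\cP$ started at $0$. Throughout, $\cP$ is \emph{aperiodic}: it is not carried by a coset of a proper closed subgroup of $G$.

In one time step, each particle is independently replaced by a $\mu$-distributed number of children, whose displacements from their parent are independent with law $\cP$. A \emph{point process} is a random locally finite point measure on $G$. If generation $0$ is a point process $\Theta$, we denote generation $n$ by $\Theta_n$. We call $\Theta$ \emph{cluster-invariant} if $\Theta_1$ is locally finite and has the law of $\Theta$.

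Let $\cC$ be the set of continuous compactly supported functions from $G$ to $[0,1]$. For measurable $u:G\to[0,1]$, and counting points with multiplicity, we put
\[
\langle\Theta,u\rangle=\sum_{x\in\Theta}u(x),\qquad F_\Theta(u)=\E\Big[\prod_{x\in\Theta}(1-u(x))\Big].
\]
We also put
\[
\tau_yu=u(\cdot+y),\qquad Pu=\int\tau_yu\,\cP(dy),\qquad \Phi(s)=1-\E[(1-s)^N],\qquad Uu=\Phi(Pu).
\]
By the branching property, $F_{\Theta_n}(u)=F_\Theta(U^nu)$.

The measure $m_\lambda(dx)=e^{-\lambda\cdot x}dx$ is preserved by the motion exactly when $\lambda$ belongs to
\[
\Gamma=\Big\{\lambda\in\R^d:\int e^{\lambda\cdot y}\,\cP(dy)=1\Big\}.
\]
If $\cP$ is symmetric or centered, then $\Gamma=\{0\}$. If $\cP$ is Gaussian with a non-zero mean, then $\Gamma$ is an ellipsoid through $0$. Since $Uu\le Pu$, for $\lambda\in\Gamma$ we have a decreasing limit
\[
I_\lambda(u)=\lim_{n\to\infty}m_\lambda(U^nu).
\]
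We call $\lambda$ \emph{persistent} if $I_\lambda$ does not vanish identically on $\cC$. This means that the system started from a Poisson process of intensity $m_\lambda$ does not become locally extinct. The set of persistent $\lambda\in\Gamma$ is denoted by $\Gamma_+$.

\subsection{Previous results}

Our starting point is the following theorem.

\begin{thm}[Rapenne \cite{Rap}]\label{old}
Assume one of the following.
\begin{itemize}
\item[$\mathcal H_1$:] $\cP$ is the standard Gaussian law, $d\ge3$ and $\E[N^2]<\infty$.
\item[$\mathcal H_2$:] $\cP$ is a symmetric, finitely supported, aperiodic law on $\Z^d$, $d\ge3$ and $\E[N^2]<\infty$.
\item[$\mathcal H_3$:] $\cP$ is spherically symmetric and $\alpha$-stable with $\alpha<2$. For some $\beta\in(0,1]$, we have $d>\alpha/\beta$ and $\E[N^{1+\gamma}]<\infty$ for all $\gamma<\beta$.
\end{itemize}
Then $0$ is persistent, and the cluster-invariant point processes are exactly the limits in law of the systems started from Poisson processes of intensity $X\,dx$, where $X\ge0$ is a random variable.
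\end{thm}

For critical branching Brownian motion, the classification is due to Bramson, Cox and Greven, in \cite{BCG93} for $d\le2$ and in \cite{BCG97} for $d\ge3$. Klenke \cite{Kle} extended it to offspring laws in the normal domain of attraction of a stable law. Like Theorem \ref{old}, these results assume nothing about the invariant process, but they use precise information on the motion.

For general motions, the classifications that we know of restrict the invariant process. They assume that it is stationary in space or has finite intensity; see \cite{MKM,LMW}. In particular, Kabluchko \cite{Kab} studied the equilibria with exponential intensity, for general clusters with all exponential moments. He classified the invariant processes of locally finite intensity on $\R$ when $\Gamma$ has two points. For supercritical branching Brownian motion with drift, the a priori restrictions were weakened in \cite{CGS} and removed in \cite{CCSZ}.

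\subsection{Main results}

A Borel measure $X$ on $\Gamma_+$ is \emph{admissible} if
\[
I_X(u):=\int I_\lambda(u)\,X(d\lambda)<\infty\qquad\text{for all }u\in\cC.
\]
The first statement is essentially classical (see \cite{Kal77,LMW,Kab}). We include its short proof.

\begin{thm}[Convergence]\label{cv}
For every admissible $X$, there is a cluster-invariant point process $\Lambda^X_\infty$ such that $F_{\Lambda^X_\infty}=e^{-I_X}$ on $\cC$. If the measure $\nu=\int m_\lambda\,X(d\lambda)$ is locally finite, then the system started from a Poisson process of intensity $\nu$ converges in law to $\Lambda^X_\infty$.
\end{thm}

For a random admissible $X$, we define $\Lambda_\infty^X$ by sampling $X$ first. This process is again cluster-invariant. Our hypothesis on the offspring law is
\[
\text{Hypothesis }\HR:\qquad \sup_{x\ge1}\ \frac{\E[N\,(N\wedge x)]}{\E[(N\wedge x)^2]}<\infty .
\]
It clearly holds if $\E[N^2]<\infty$. It also holds if $\P(N>x)$ is comparable to a regularly varying function of index $-1-\beta$ with $\beta>0$. Indeed, the numerator exceeds the denominator by $x\int_x^\infty\P(N>y)\,dy$, which is then $O(x^2\P(N>x))$.

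\begin{thm}[Characterization of cluster-invariant measures]\label{charac}
Let $d\ge1$ and let $\cP$ be any aperiodic motion law. Assume that $\HR$ holds, or that $\Gamma_+=\Gamma$. Then a point process $\Theta$ is cluster-invariant if and only if
\[
\Theta\overset{law}=\Lambda_\infty^X
\]
for some random admissible measure $X$. The law of $X$ is unique. Moreover, $\HR$ implies $\Gamma\setminus\{0\}\subset\Gamma_+$.
\end{thm}

For a symmetric or centered motion, this gives a dichotomy. If $0$ is persistent, the conclusion of Theorem \ref{old} holds with no further assumption on $\mu$ or $\cP$. If $0$ is not persistent and $\HR$ holds, only the empty process is invariant. Here are some explicit cases. The second item contains $\mathcal H_1$, $\mathcal H_2$ and $\mathcal H_3$.

\begin{cor}\label{explicit}
\begin{enumerate}[(i)]
\item If $d\ge3$ and $\E[N^{1+2/d}]<\infty$, then $\Gamma_+=\Gamma$ for every aperiodic $\cP$, and Theorem \ref{charac} applies.
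\item Let $\cP$ be centered with a second moment (then put $\alpha=2$), or spherically symmetric and $\alpha$-stable. If $d>\alpha$ and $\E[N^{1+\alpha/d}]<\infty$, the conclusion of Theorem \ref{old} holds. Otherwise $0$ is not persistent, and under $\HR$ only the empty process is cluster-invariant.
\end{enumerate}
\end{cor}

One might expect Theorem \ref{charac} to hold with no hypothesis at all. This is false.

\begin{thm}[Optimality]\label{sharp}
Suppose that $\mu$ does not satisfy $\HR$. Then there is a symmetric motion law on $\R$, with a density, such that $\Gamma_+=\emptyset$ and a non-trivial cluster-invariant point process exists. This process is stationary and has infinite intensity.
\end{thm}

Thus \emph{the classification in Theorem \ref{charac} holds for all aperiodic motion laws if and only if $\mu$ satisfies $\HR$}. One of its consequences remains true for every offspring law.

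\begin{thm}\label{stat}
If $\Gamma=\{0\}$, then the law of every cluster-invariant point process is invariant under the translations of $G$.
\end{thm}

\subsection{Organisation of the paper}

\begin{itemize}
\item Section \ref{prelim} collects the tools.
\item Section \ref{seccv} contains the proof of Theorem \ref{cv} and criteria for persistence.
\item Theorems \ref{charac} and \ref{stat} and Corollary \ref{explicit} are proved in Section \ref{secchar}.
\item Theorem \ref{sharp} is proved in Section \ref{secsharp}.
\item Section \ref{disc} discusses the hypotheses and what remains open.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Point processes}

We use two standard facts; see \cite[Chapters 2 and 4]{Kal17}.

\begin{lem}\label{pp}
The restriction of $F_\Theta$ to $\cC$ determines the law of $\Theta$. Moreover, let $\Theta^{(n)}$ be point processes such that, for every $u\in\cC$, $F_{\Theta^{(n)}}(u)$ has a limit $F(u)$ and $F(\theta u)\to1$ as $\theta\downarrow0$. Then $\Theta^{(n)}$ converges in law, in the vague topology, to a point process $\Theta$ with $F_\Theta=F$ on $\cC$.
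\end{lem}

In particular, $\Theta$ is cluster-invariant if and only if $F_\Theta(Uu)=F_\Theta(u)$ for all $u\in\cC$. The local finiteness of $\Theta_1$ follows by applying this identity to $\theta u$ and letting $\theta\downarrow0$.

Since $U$ does not preserve compact support, we need a larger class of test functions. Let $\cD$ be the set of continuous $u:G\to[0,1]$ such that $u\le\sum_{k=0}^nP^kf$ for some $n$ and some continuous compactly supported $f\ge0$. This class is stable under $P$, $U$ and translations. If $u\in\cD$ and $y$ ranges over a compact set, the functions $\tau_yu$ are all bounded by one element of $\cD$. Every element of $\cD$ is an increasing limit of elements of $\cC$.

\subsection{The offspring law and concavity}

Put $\psi(s)=s-\Phi(s)$ and
\[
V(s)=\frac{\psi(s)}s=\sum_{k\ge1}\P(N>k)\big(1-(1-s)^k\big),\qquad V(0)=0.
\]
The functions $\Phi$, $\psi$ and $V$ are continuous and increasing on $[0,1]$. Moreover, $\Phi$ is concave and $1$-Lipschitz, $\psi$ is convex, and $V$ is concave with $V(1)=\mu(0)\in(0,1)$. We have
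\[
Uu=Pu-\psi(Pu)=(1-V(Pu))\,Pu .
\]
Let $q_n=U^n1$ be the probability that one particle has descendants at time $n$. Then $q_n\to0$, and
\begin{equation}\label{qn}
U^nu\le q_n,\qquad (1-V(q_n))\,PU^nu\le U^{n+1}u\le PU^nu .
\end{equation}

We say that a functional $J:\cD\to[0,\infty]$ is \emph{subadditive} if $u\le u_1+\dots+u_k$ implies $J(u)\le\sum_iJ(u_i)$. We say that it is \emph{concave} if
\[
u\ge\int u_z\,\kappa(dz)\quad\Longrightarrow\quad J(u)\ge\int J(u_z)\,\kappa(dz)
\]
for every measure $\kappa$ of mass at most $1$ and every jointly measurable family $(u_z)$ in $\cD$. Either property implies that $J$ is monotone. By induction on $n$, the functional $u\mapsto U^nu(x)$ has both properties.

Therefore $I_\lambda$ is subadditive and concave. It also satisfies
\[
I_\lambda(Uu)=I_\lambda(u)\le m_\lambda(u)<\infty,\qquad I_\lambda(\tau_yu)=e^{\lambda\cdot y}I_\lambda(u)\qquad(u\in\cD).
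\]
We fix a non-zero $u_*\in\cC$. Every $u\in\cC$ is bounded by a finite sum of translates of $u_*$. Hence $\Gamma_+=\{\lambda\in\Gamma:I_\lambda(u_*)>0\}$, which is a Borel set.

\begin{lem}\label{lemR}
We have $V(s)\asymp\E[N(Ns\wedge1)]$ on $(0,1]$. Furthermore:
\begin{enumerate}[(i)]
\item If $\HR$ holds, there is $a>0$ such that $V(\theta s)\le\theta^aV(s)$ for all $\theta,s\in(0,1]$.
\item If $\HR$ fails, then for every $\theta\in(0,1)$ there are arbitrarily small $s>0$ such that $V(\theta^2s)\ge(1-\theta)V(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $N$, let $Y$ be binomial with parameters $N$ and $s$. Then
\[
sV(s)=\E[(Y-1)^+],\qquad s^2V'(s)=\Phi(s)-s\Phi'(s)=\P(Y\ge2).
\]
Given $N=k\ge2$, these two quantities are comparable to $ks(ks\wedge1)$ and $(ks\wedge1)^2$ respectively, with absolute constants. Since $\P(N\ge2)>0$, including the term $k=1$ only changes the constants. This proves the first claim, and shows that
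\[
e(s):=\frac{sV'(s)}{V(s)}\asymp\frac{\E[(N\wedge x)^2]}{\E[N(N\wedge x)]},\qquad x=1/s.
\]
Under $\HR$ we have $a:=\inf e>0$, and (i) follows by integration. If $\HR$ fails, then $e(r)\to0$ along a sequence $r\to0$. By concavity, $V(r/\theta^2)\le(1+e(r)/\theta^2)V(r)$. Taking $s=r/\theta^2$ gives (ii).
\end{proof}

\subsection{Deny's theorem}

\begin{prop}[Deny \cite{Deny}]\label{deny}
Let $H=\R^{p}\times\Z^{q}$, and let $\rho$ be a probability measure whose support generates a dense subgroup of $H$. Let $h:H\to[0,\infty)$ be continuous and $\rho$-harmonic, that is, $h(z)=\int h(z+y)\rho(dy)$ for all $z$. Then there is a unique finite measure $\sigma$ on $\{\lambda\in\R^{p+q}:\int e^{\lambda\cdot y}\rho(dy)=1\}$ such that
\[
h(z)=\int e^{\lambda\cdot z}\,\sigma(d\lambda)\qquad(z\in H).
\]
\end{prop}

Deny states this as an identity between measures. It holds pointwise because the right-hand side is convex on $\R^{p+q}$ and finite almost everywhere on $H$, hence finite and continuous.

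We record three consequences for $(H,\rho)=(G,\cP)$. Applying the proposition to $h_2-h_1$ shows that
\begin{equation}\label{order}
h_1\le h_2\quad\Longrightarrow\quad\sigma_1\le\sigma_2 .
\end{equation}
Comparing $h$ with a constant then gives
\begin{equation}\label{inf}
\sigma(\{0\})=\inf h .
\end{equation}
Finally, $\sigma$ depends measurably on $h$. To see this, let $\P_\lambda$ be the law of the walk with steps $e^{\lambda\cdot y}\cP(dy)$, for $\lambda\in\Gamma$. Up to time $n$, the measure $\int\P_\lambda\,\sigma(d\lambda)$ has density $h(S_n)$ with respect to $\P_0$. By the law of large numbers, $\sigma$ is the image of this measure under a fixed measurable map on paths.

\subsection{A representation along one path}\label{path}

Fix $v\in\cD$ and write $v_n=U^nv$. For $x,z\in G$ and $0\le g\le v$, define
\[
W_n(x,S)=\prod_{i=1}^n\Big(1-V\big(Pv_{i-1}(x-S_i)\big)\Big),\qquad T_ng(z)=\E\big[g(z+S_n)\,W_n(z+S_n,S)\big].
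\]
Conditioning on the last step gives the Feynman--Kac recursion
\[
T_ng=(1-V(Pv_{n-1}))\,PT_{n-1}g.
\]
Since $V$ is increasing and $U^{n-1}g\le v_{n-1}$, induction yields
\begin{equation}\label{FK}
T_nv=v_n,\qquad T_ng\le U^ng .
\end{equation}
The weights $W_n$ decrease to a limit $W_\infty$. Integrating the first identity against $m_\lambda$ and substituting $x=z+S_n$, we obtain
\begin{equation}\label{IW}
I_\lambda(v)=\int v(x)\,\E_\lambda[W_\infty(x,S)]\,m_\lambda(dx).
\end{equation}

\section{Proof of Theorem \ref{cv} and criteria for persistence}\label{seccv}

\begin{proof}[Proof of Theorem \ref{cv}]
By dominated convergence, $I_X(\theta u)\to0$ as $\theta\downarrow0$ for every $u\in\cC$. Suppose first that $\nu$ is locally finite. Generation $n$ of the Poisson system has intensity $\nu$ and generating functional $\exp(-\nu(U^nu))$. The latter tends to $e^{-I_X(u)}$, so Lemma \ref{pp} gives the convergence.

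For general $X$, this case applies to the restriction $X_k$ of $X$ to $\{|\lambda|\le k,\ I_\lambda(u_*)\ge1/k\}$. Since $I_{X_k}\uparrow I_X$, a second use of Lemma \ref{pp} produces $\Lambda_\infty^X$.

If $u_k\in\cC$ increases to $u\in\cD$, then $0\le I_\lambda(u)-I_\lambda(u_k)\le m_\lambda(u-u_k)\to0$. By monotone convergence,
\begin{equation}\label{onD}
F_{\Lambda^X_\infty}(u)=e^{-I_X(u)}\qquad\text{for all }u\in\cD .
\end{equation}
Cluster-invariance now follows from $I_X(Uu)=I_X(u)$.
\end{proof}

The next criteria are of a well-known type; compare \cite{Kal77,GW,Kab}.

\begin{prop}\label{pers}
Let $\alpha\in(0,2]$.
\begin{enumerate}[(i)]
\item If $\sum_nV(e^{-cn})<\infty$ for all $c>0$, then $\Gamma\setminus\{0\}\subset\Gamma_+$. This is the case under $\HR$.
\item If $\sup_x\P(|S_n-x|\le1)=O(n^{-d/\alpha})$ and $\sum_nV(n^{-d/\alpha})<\infty$, then $0\in\Gamma_+$.
\item If $(n^{-1/\alpha}S_n)$ is tight and $0\in\Gamma_+$, then $\sum_nV(n^{-d/\alpha})<\infty$.
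\item We have $\sum_nV(n^{-d/\alpha})<\infty$ if and only if $d>\alpha$ and $\E[N^{1+\alpha/d}]<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $v=u_*$ in Subsection \ref{path}. We have $V\le\mu(0)<1$ and $Pv_{i-1}\le P^iv$. Hence $W_\infty(x,S)>0$ as soon as $\sum_iV(P^iv(x-S_i))<\infty$. By \eqref{IW}, and since $V(1\wedge Cs)\le CV(s)$ for $C\ge1$, this proves (ii).

For (i), choose $C$ with $v(x)\le Ce^{\lambda\cdot x}$. Then $P^iv(x-S_i)\le Ce^{\lambda\cdot x-\lambda\cdot S_i}$. The mean $\E_\lambda[\lambda\cdot S_1]$ is the relative entropy of $e^{\lambda\cdot y}\cP(dy)$ with respect to $\cP$. By aperiodicity it belongs to $(0,\infty]$. The law of large numbers thus gives $W_\infty>0$, $\P_\lambda$-almost surely. Under $\HR$, the series in (i) converges because $V(s)\le s^a$.

For (iii), let $I_0(v)=2c>0$. Then $\int Pv_n\ge2c$ and $Pv_n\le P^{n+1}v$. By tightness, there are balls $K_n$ of measure $|K_n|=O(n^{d/\alpha})$ such that $\int_{K_n}Pv_n\ge c$. Jensen's inequality gives
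\[
\int v_n-\int v_{n+1}=\int\psi(Pv_n)\ge c\,V(c/|K_n|),
\]
and the left-hand side is summable.

Finally, (iv) follows from the first claim of Lemma \ref{lemR}. Indeed, for $k\ge1$ the sum $\sum_n(kn^{-d/\alpha}\wedge1)$ is comparable to $k^{\alpha/d}$ if $d>\alpha$, and is infinite otherwise.
\end{proof}

\section{Characterization of invariant measures}\label{secchar}

\paragraph{Strategy of the proof of Theorem \ref{charac}}
We run the system from time $-\infty$ and condition on the remote past. Liggett \cite{Lig} and Kabluchko \cite{Kab} use the Choquet--Deny equation for an intensity measure. Here the intensity may be infinite, so we work with the nonlinear functional $L=-\log F_\Theta$ of the conditioned process. We show that $x\mapsto L(\tau_xu)$ is exactly harmonic, so that $L$ splits into components indexed by $\Gamma$. The persistent components are identified by evaluating $L$ on a convolution in two ways. If $0$ is not persistent, we show under $\HR$ that its component stays uniformly far from being linear. This forces it to vanish, because $L$ is asymptotically linear on the functions $U^nu$.

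\subsection{Preliminary lemmas}

An \emph{eternal chain} is a Markov chain $(\Theta_t)_{t\in\Z}$ of point processes whose transitions are given by the branching dynamics. Let $\cF_t=\sigma(\Theta_s:s\le t)$. The chain is \emph{pure} if $\cF_{-\infty}=\bigcap_t\cF_t$ is trivial.

\begin{lem}\label{pure}
Let $(\Theta_t)$ be a pure eternal chain and let $L_t=-\log F_{\Theta_t}$. Let $t\in\Z$ and $u\in\cD$.
\begin{enumerate}[(i)]
\item $L_t$ is finite, subadditive and concave on $\cD$.
\item If $u_k\in\cD$ converges pointwise to $u$, and the $u_k$ are bounded by one element of $\cD$, then $L_t(u_k)\to L_t(u)$.
\item If $\kappa$ is a compactly supported measure on $G$ of mass at most $1$, then
\[
L_{t-n}\Big(\int\tau_yU^nu\,\kappa(dy)\Big)\xrightarrow[n\to\infty]{}\int L_t(\tau_yu)\,\kappa(dy).
\]
\item $\displaystyle L_{t+1}(u)=L_t(Uu)=\int L_t(\tau_yu)\,\cP(dy)$.
\end{enumerate}
\end{lem}

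\begin{proof}
Let $K$ be compact and $k\ge0$. Given $\Theta_t$, the particles $x\in\Theta_t$ independently have a descendant in $K$ at time $t+k$, each with probability
\[
U^k\one_K(x)\ge(1-\mu(0))^kP^k\one_K(x).
\]
Since $\Theta_{t+k}(K)<\infty$, the second Borel--Cantelli lemma shows that these probabilities are summable. Hence
\begin{equation}\label{finite}
\langle\Theta_t,u\rangle<\infty\quad\text{a.s., for every }u\in\cD .
\end{equation}
By reverse martingale convergence and purity,
\[
\prod_{x\in\Theta_{t-n}}(1-U^nu(x))=\E\Big[\prod_{x\in\Theta_t}(1-u(x))\,\Big|\,\cF_{t-n}\Big]\xrightarrow[n\to\infty]{}e^{-L_t(u)}\quad\text{a.s.}
\]
As $U^nu\le q_n\to0$, taking logarithms gives, in $[0,\infty]$,
\begin{equation}\label{as}
\langle\Theta_{t-n},U^nu\rangle\xrightarrow[n\to\infty]{}L_t(u)\quad\text{a.s.}
\end{equation}
Thus $L_t$ inherits subadditivity from $U^n$. It also inherits concavity, by Fubini's theorem and Fatou's lemma. By \eqref{finite}, $L_t(u/2)<\infty$, so $L_t(u)\le2L_t(u/2)<\infty$. This proves (i).

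The products which define $F_{\Theta_t}(u_k)$ and $F_{\Theta_t}(u)$ differ by at most $\langle\Theta_t,|u_k-u|\rangle$. So (ii) follows from \eqref{finite} and dominated convergence.

Let $\kappa$ be as in (iii), and choose $v\in\cD$ with $\tau_yu\le v$ for all $y$ in the support of $\kappa$. Almost surely, \eqref{as} holds for $\tau_yu$ for $\kappa$-almost every $y$, and the sequence $\langle\Theta_{t-n},U^nv\rangle$ is bounded. Since $U$ commutes with translations, dominated convergence gives
\begin{equation}\label{askappa}
\Big\langle\Theta_{t-n},\int\tau_yU^nu\,\kappa(dy)\Big\rangle\xrightarrow[n\to\infty]{}\int L_t(\tau_yu)\,\kappa(dy)\quad\text{a.s.}
\end{equation}
The test function here is at most $q_n$. We may therefore return from sums to products and take expectations, which proves (iii).

The first equality in (iv) is the branching property. For the second one, \eqref{qn} and \eqref{as} give
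\[
L_{t+1}(u)=\lim_{n\to\infty}\langle\Theta_{t-n},PU^nu\rangle\quad\text{a.s.}
\]
We split $P$ according to whether the step $y$ satisfies $|y|\le r$. The short steps are handled by \eqref{askappa}. For the long steps, the concavity of $U^n$ gives
\[
\int_{|y|>r}\tau_yU^nu\,\cP(dy)\le U^nu^{(r)},\qquad\text{where }u^{(r)}=\int_{|y|>r}\tau_yu\,\cP(dy)\le Pu.
\]
Using \eqref{as} for $u^{(r)}$, we obtain
\[
0\le L_{t+1}(u)-\int_{|y|\le r}L_t(\tau_yu)\,\cP(dy)\le L_t(u^{(r)}).
\]
By (ii), the right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

We call a functional $L$ on $\cD$ a \emph{pure equilibrium} if there is a pure eternal chain with $L_t=L$ for all $t$. The first half of the next proof is the usual decomposition along the tail $\sigma$-field; see \cite{Dyn}.

\begin{lem}\label{mixture}
If $\Theta$ is cluster-invariant, there is a random pure equilibrium $L$ such that $F_\Theta(u)=\E[e^{-L(u)}]$ for all $u\in\cD$.
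\end{lem}

\begin{proof}
Realize the stationary eternal chain with marginals $\Theta$ on its canonical space, which is Polish. Let $\P^\omega$ be a regular conditional probability given $\cF_{-\infty}$. Each $\cF_t$ is countably generated and contains $\cF_{-\infty}$. Hence, for almost every $\omega$, $\P^\omega$ is the law of an eternal chain.

Let $A$ run through a countable generating algebra of cylinder events. For large $n$, $\P(A|\cF_{-n})$ and $\P^\omega(A|\cF_{-n})$ are given by the same function of $\Theta_{-n}$. Its limit is $\cF_{-\infty}$-measurable, so it is $\P^\omega$-almost surely constant for almost every $\omega$. Thus, under $\P^\omega$, the $\sigma$-field $\cF_{-\infty}$ is independent of every such $A$, and the chain is pure. Let $L_t^\omega$ be its functionals. Then $F_\Theta(u)=\E[e^{-L_0^\omega(u)}]$.

It remains to show that $L^\omega_t$ does not depend on $t$. Fix $u\in\cC$. By Lemma \ref{pure}, the function $(t,x)\mapsto L^\omega_t(\tau_xu)$ is continuous and harmonic for the measure $\delta_{-1}\otimes\cP$. By aperiodicity, the support of this measure generates a dense subgroup of $\Z\times G$. Proposition \ref{deny} shows that $t\mapsto L_t^\omega(u)$ is a mixture of exponentials. So either it is constant, or
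\[
L^\omega_t(u)+L^\omega_{-t}(u)\xrightarrow[t\to\infty]{}\infty .
\]
By stationarity, the finite random variables $L^\omega_t(u)$ all have the same law. The second alternative therefore has probability zero. We apply this to a countable family in $\cC$ which approximates every element of $\cC$ uniformly and with bounded supports. Lemma \ref{pure}(ii) then extends the conclusion to all of $\cD$.
\end{proof}

Let $L$ be a pure equilibrium and $u\in\cD$. By Lemma \ref{pure}(iv) and Proposition \ref{deny}, there is a unique finite measure $\sigma_u$ on $\Gamma$ such that
\begin{equation}\label{sigma}
L(\tau_xu)=\int_\Gamma e^{\lambda\cdot x}\,\sigma_u(d\lambda)\qquad(x\in G).
\end{equation}
Since $L\circ U=L$, we have $\sigma_{Uu}=\sigma_u$.

\begin{proof}[Proof of Theorem \ref{stat}]
If $\Gamma=\{0\}$, then \eqref{sigma} reads $L(\tau_xu)=L(u)$. By Lemma \ref{mixture}, $F_\Theta(\tau_xu)=F_\Theta(u)$ for all $u\in\cC$ and $x\in G$.
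\end{proof}

\subsection{The persistent components}

\begin{lem}[Key Lemma]\label{key}
For every pure equilibrium and all $u,v\in\cC$,
\[
I_\lambda(v)\,\sigma_u(d\lambda)=I_\lambda(u)\,\sigma_v(d\lambda).
\]
\end{lem}

\begin{proof}
Let $f\in\cC$, and choose $\theta>0$ such that $\theta\int f\le1$ and $\theta\int u\le1$. Put $u_n=U^nu$, so that $\theta\int u_n\le1$ as well. We write the convolution $w_n=\theta f*u_n\in\cD$ in two ways:
\[
w_n=\theta\int f(-y)\,\tau_yu_n\,dy=\theta\int u_n(-y)\,\tau_yf\,dy .
\]
Fix $x\in G$. The first expression and Lemma \ref{pure}(iii) give
\[
\lim_{n\to\infty}L(\tau_xw_n)=\theta\int f(-y)L(\tau_{x+y}u)\,dy=\theta\int e^{\lambda\cdot x}m_\lambda(f)\,\sigma_u(d\lambda)<\infty .
\]
The second expression and the concavity of $L$ give
\[
L(\tau_xw_n)\ge\theta\int e^{\lambda\cdot x}m_\lambda(u_n)\,\sigma_f(d\lambda)\ge\theta\int e^{\lambda\cdot x}I_\lambda(u)\,\sigma_f(d\lambda).
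\]
We have obtained an inequality between two continuous harmonic functions of $x$. By \eqref{order},
\[
m_\lambda(f)\,\sigma_u(d\lambda)\ge I_\lambda(u)\,\sigma_f(d\lambda).
\]
Now let $f$ increase to $U^kv$. By \eqref{order} and Lemma \ref{pure}(ii), $\sigma_f$ increases to $\sigma_{U^kv}=\sigma_v$. Hence
\[
m_\lambda(U^kv)\,\sigma_u(d\lambda)\ge I_\lambda(u)\,\sigma_v(d\lambda).
\]
We let $k\to\infty$, using the $\sigma_u$-integrable bound $m_\lambda(v)$. This gives $I_\lambda(v)\sigma_u\ge I_\lambda(u)\sigma_v$. Exchanging $u$ and $v$ finishes the proof.
\end{proof}

\subsection{The non-persistent component}

In this subsection, we assume $\HR$. By Lemma \ref{lemR}, we can fix $\theta\in(0,2/3)$ such that $V(3\theta s/2)\le V(s)/6$ for all $s$. Equivalently,
\begin{equation}\label{theta}
\psi(3\theta s/2)\le\tfrac14\theta\,\psi(s)\qquad(0\le s\le1).
\end{equation}
Let $v\in\cD$, and keep the notation of Subsection \ref{path}. Let $S'$ be an independent copy of $S$, and consider the random function
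\[
g_n=v\,W_n(\cdot,S')\in\cD.
\]
One can think of $W_n$ as the probability that a path is not killed. The next lemma expresses that, after multiplying $v$ by $\theta$, we can afford to give each path a second chance.

\begin{lem}\label{second}
For every $n\ge0$,
\[
U^{2n}(\theta v)\ge\tfrac32\theta\;\E\big[\tau_{S'_n}(v_n-T_ng_n)\big],
\]
where the expectation is over $S'$.
\end{lem}

\begin{proof}
For $z\in G$, write $x=z+S_n+S'_n$, $W_k=W_k(x,S)$ and $W'_k=W_k(x,S')$. Define
\[
A_n(z)=\E[v(x)W_n]=P^nv_n(z),\qquad B_n(z)=\E[v(x)W_nW'_n],\qquad w_n=\tfrac32A_n-\tfrac12B_n .
\]
Then $0\le B_n\le A_n$ and $w_0=v$. Conditioning on $S'$ gives
\[
A_n-B_n=\E\big[\tau_{S'_n}(v_n-T_ng_n)\big].
\]
Since $w_n\ge\frac32(A_n-B_n)$ and $U$ is monotone, it suffices to prove that
\begin{equation}\label{sub}
U^2(\theta w_{n-1})\ge\theta w_n\qquad(n\ge1).
\end{equation}
Put
\[
D_n=P^2A_{n-1}-A_n=P^n\psi(Pv_{n-1}).
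\]
We also have $D_n(z)=\E[v(x)(W_{n-1}-W_n)]$, and the same holds with $W'$ in place of $W$. Next,
\[
(P^2B_{n-1}-B_n)(z)=\E\big[v(x)(W_{n-1}W'_{n-1}-W_nW'_n)\big]\le2D_n(z),
\]
because the difference of products is at most $(W_{n-1}-W_n)+(W'_{n-1}-W'_n)$. Therefore
\begin{equation}\label{loss}
P^2w_{n-1}-w_n\ge\tfrac12D_n .
\end{equation}
On the other hand, for any $f:G\to[0,1]$ we have $\psi(PUf)\le\psi(P^2f)\le P\psi(Pf)$. Hence
\[
U^2f=P^2f-P\psi(Pf)-\psi(PUf)\ge P^2f-2P\psi(Pf).
\]
Take $f=\theta w_{n-1}\le\frac32\theta P^{n-1}v_{n-1}$. By Jensen's inequality and \eqref{theta},
\[
P\psi(Pf)\le P^n\psi\big(\tfrac32\theta Pv_{n-1}\big)\le\tfrac14\theta D_n .
\]
Thus $U^2(\theta w_{n-1})\ge\theta(P^2w_{n-1}-\frac12D_n)$. Together with \eqref{loss}, this proves \eqref{sub}.
\end{proof}

\begin{prop}\label{zero}
Assume $\HR$ and $0\notin\Gamma_+$. Then $\sigma_u(\{0\})=0$ for every pure equilibrium and every $u\in\cC$.
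\end{prop}

\begin{proof}
For $f\in\cD$, put
\[
L^0(f)=\sigma_f(\{0\})=\inf_{x\in G}L(\tau_xf),
\]
where the second equality is \eqref{inf}. The last expression shows that $L^0$ is concave, and invariant under $U$ and under translations. The first expression and \eqref{order} show that $L^0$ is subadditive.

Fix $u\in\cC$ and $k\ge0$, and let $v=U^ku$. By subadditivity and \eqref{FK},
\[
L^0(v_n-T_ng_n)\ge L^0(v_n)-L^0(U^ng_n)=L^0(v)-L^0(g_n).
\]
Applying $L^0$ to the inequality of Lemma \ref{second}, we get
\begin{equation}\label{gain}
L^0(\theta v)\ge\tfrac32\theta\,\big(L^0(v)-\E[L^0(g_n)]\big).
\end{equation}
Here $L^0(g_n)$ is measurable, being an upper semicontinuous function of $(S'_1,\dots,S'_n)$.

We claim that $\E[L^0(g_n)]\to0$. The functions $g_n$ decrease to a limit $g_\infty$, and \eqref{IW} gives
\[
\E\int g_\infty(x)\,dx=I_0(v)=I_0(u)=0.
\]
Fix a path $S'$ for which $g_\infty=0$ almost everywhere. Let $\Theta_0$ be a point process with $F_{\Theta_0}=e^{-L}$. By Fubini's theorem, there is $x\in G$ such that $\langle\Theta_0,\tau_xg_\infty\rangle=0$ almost surely. By \eqref{finite} and dominated convergence, $\langle\Theta_0,\tau_xg_n\rangle\to0$ almost surely. Hence $L^0(g_n)\le L(\tau_xg_n)\to0$. Since $L^0(g_n)\le L^0(v)$, the claim follows.

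Letting $n\to\infty$ in \eqref{gain}, we find
\begin{equation}\label{far}
L^0(\theta U^ku)-\theta L^0(u)\ge\tfrac12\theta L^0(u)\qquad\text{for every }k.
\end{equation}
By the concavity of $L$ and \eqref{order}, the measure $\sigma_{\theta U^ku}-\theta\sigma_u$ is non-negative. The left-hand side of \eqref{far} is its mass at $0$. Its total mass is $L(\theta U^ku)-\theta L(u)$, which tends to $0$ by Lemma \ref{pure}(iii) with $\kappa=\theta\delta_0$. So $L^0(u)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{charac}}

\begin{proof}[Proof of Theorem \ref{charac}]
The last assertion is Proposition \ref{pers}(i). The processes $\Lambda_\infty^X$ are cluster-invariant by Theorem \ref{cv}.

Conversely, let $\Theta$ be cluster-invariant, and let $L$ be given by Lemma \ref{mixture}. For $u\in\cC$, the measure $\sigma_u$ is carried by $\Gamma_+$. This is trivial if $\Gamma_+=\Gamma$. Otherwise $\HR$ holds and $\Gamma\setminus\Gamma_+=\{0\}$, so Proposition \ref{zero} applies. Define
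\[
X(d\lambda)=I_\lambda(u_*)^{-1}\,\sigma_{u_*}(d\lambda)\qquad\text{on }\Gamma_+ .
\]
This is a measurable function of $L$, by the remarks after Proposition \ref{deny}. Lemma \ref{key} with $v=u_*$ gives $\sigma_u(d\lambda)=I_\lambda(u)X(d\lambda)$. Taking total masses, we get $L(u)=I_X(u)$. Hence $X$ is admissible and $F_\Theta=\E[e^{-I_X}]$ on $\cC$. In other words, $\Theta$ has the law of $\Lambda_\infty^X$.

For uniqueness, let $X$ be any random admissible measure with this property. Take $u_1,\dots,u_k\in\cC$ and $\theta_1,\dots,\theta_k\ge0$ with $\sum_i\theta_i\le1$, and put $w_n=\sum_i\theta_iU^nu_i$. Then
\[
\sum_i\theta_iI_\lambda(u_i)\le I_\lambda(w_n)\le\min\Big(\sum_i\theta_im_\lambda(U^nu_i),\ \sum_iI_\lambda(u_i)\Big).
\]
By \eqref{onD} and dominated convergence,
\[
F_\Theta(w_n)\xrightarrow[n\to\infty]{}\E\Big[\exp\Big(-\sum_i\theta_iI_X(u_i)\Big)\Big].
\]
So the law of $\Theta$ determines the law of the harmonic function $x\mapsto I_X(\tau_xu_*)$. By Proposition \ref{deny}, this function determines $I_\lambda(u_*)X(d\lambda)$, and hence $X$.
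\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
An aperiodic law is not carried by an affine hyperplane. For every such law, Esseen \cite{Ess} proved that $\sup_x\P(|S_n-x|\le1)=O(n^{-d/2})$. So (i) follows from items (i), (ii) and (iv) of Proposition \ref{pers} with $\alpha=2$.

In (ii), we have $\Gamma=\{0\}$ and $(n^{-1/\alpha}S_n)$ is tight. The bound $O(n^{-d/\alpha})$ holds by Esseen's result, or by scaling in the stable case. By Proposition \ref{pers}, $0$ is persistent if and only if $d>\alpha$ and $\E[N^{1+\alpha/d}]<\infty$. Theorem \ref{charac} concludes the proof.
\end{proof}

\section{Heavy tail counterexamples}\label{secsharp}

\paragraph{Strategy of the proof of Theorem \ref{sharp}}
When $\HR$ fails, $V$ is almost constant over long ranges of values. While $PU^nf$ lies in such a range, mass is lost at a rate which hardly depends on $f$. We design the motion so that half of the mass is lost in each of these ranges, while the other half escapes to the next range by a long jump. Poisson systems then die out, but the loss can be compensated by doubling the initial intensity at each stage. There is an analogy with the Yaglom limit of a subcritical Galton--Watson process, which exists even when its mean is infinite \cite{HSV}.

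\subsection{Construction of the motion}

In this section, $G=\R$ and $\HR$ fails. We look for a motion law of the form
\[
\cP=\sum_{j\ge1}(\eps_j-\eps_{j+1})\,\mathcal N(0,R_j^2),\qquad 1=\eps_1>\eps_2>\dots\to0,\qquad 0<R_1\le R_2\le\cdots
\]
A step drawn from the $j$-th Gaussian law is said to have \emph{level} $j$. Put
\[
M_n(f)=\int U^nf(x)\,dx,\qquad\eta_j=(1-\mu(0))\,8^{-j}.
\]
Let $\cE_j$ be the set of measurable $f$ such that $0\le f\le P^r\one_{[-j,j]}$ for $r=0$ or $r=1$. These sets increase with $j$, and $\int f\le2j$ on $\cE_j$.

\begin{lem}\label{half}
One can choose $(\eps_j)$, $(R_j)$ and integers $1=n_1<n_2<\cdots$ such that
\[
\big|M_{n_{j+1}}(f)-\tfrac12M_{n_j}(f)\big|\le\eta_j\qquad\text{for all }j\ge1\text{ and }f\in\cE_j .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the parameters.} At stage $j$, the numbers $\eps_i,n_i$ for $i\le j$ and $R_i$ for $i<j$ have been chosen, and
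\begin{equation}\label{ind}
2j(1-\eps_j)^{n_j}\le\eta_j/4 .
\end{equation}
This holds for $j=1$. We choose, in this order, a large $K$, a small $\theta$, a small $s$ such that
\[
V(\theta^2s)\ge(1-\theta)V(s),
\]
and a large $\bar R$. Such values of $s$ exist by Lemma \ref{lemR}(ii). We set
\[
\eps=\eps_{j+1}=V(s),\qquad n_{j+1}=\lceil K/\eps\rceil,\qquad R_j=\frac1{\theta s}\sqrt{\frac{\eps}{\eps_j}},
\]
and we require $R_i\ge\bar R\ge R_j$ at all later stages $i>j$.

By concavity, $\eps\ge\mu(0)s$. So as $s\to0$ we have $R_j\to\infty$, $\eps\to0$ and $n_{j+1}\to\infty$. Hence we can meet the lower bounds on $R_j$ imposed at earlier stages, together with $\eps_{j+1}\le\eps_j/2$ and $n_{j+1}>n_j$. Condition \eqref{ind} holds at stage $j+1$ if $K$ is large.

Below, $C$ depends only on $\mu$, $j$ and the earlier stages. We write $o(1)$ for a quantity which tends to $0$ when we let successively $\bar R\to\infty$, $s\to0$, $\theta\to0$ and $K\to\infty$, uniformly in $f\in\cE_j$ and in the later choices.

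\emph{Step 2: a uniform bound.} Let $f\in\cE_j$. Define
\[
\tilde f(x)=\E\big[f(x+S_{n_j});\text{ one of the first $n_j$ steps has level}\ge j\big],
\]
and put $g_0=U^{n_j}f\wedge\tilde f$, $g_k=U^kg_0$ and $n=n_{j+1}-n_j\le K/\eps$. By \eqref{ind},
\[
\int(U^{n_j}f-g_0)\le\int(P^{n_j}f-\tilde f)\le\eta_j/4 .
\]
The operator $U$ is $1$-Lipschitz in $L^1$. It is therefore enough to prove that
\begin{equation}\label{goal}
\int g_n=\frac12\int g_0+o(1).
\end{equation}
Let $Y$ be the number of steps of level at least $j$ among the first $n_j+k+1$ steps. Given the levels, the sum of all these $n_j+k+1$ steps is Gaussian with variance at least $YR_j^2$. Since $Y$ is binomial,
\[
\E[Y^{-1};Y\ge1]\le2\,\E[(Y+1)^{-1}]\le\frac2{\eps_j(k+1)}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
Pg_k\le P^{k+1}\tilde f\le\frac{C}{R_j\sqrt{\eps_j(k+1)}}=\frac{C\theta s}{\sqrt{\eps(k+1)}} .
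\end{equation}

\emph{Step 3: little mass is lost after a long jump.} Write $P=P'+P''$, where $P'$ is the contribution of the levels at most $j$. The kernels $P'$ and $P''$ have masses $1-\eps$ and $\eps$. Define
\[
a_0=g_0,\qquad a_{k+1}=(1-V(Pg_k))\,P'a_k,\qquad b_k=Pg_k-P'a_k .
\]
Then
\[
b_k=P(g_k-a_k)+P''a_k,\qquad g_{k+1}-a_{k+1}=(1-V(Pg_k))\,b_k .
\]
Also $P''a_k\le2j\eps/\bar R$. By induction, $a_k\le g_k$ and $0\le b_k\le\delta:=2jK/\bar R$ for $k<n$. Separating the set where $Pg_k\le\sqrt\delta$ from its complement, which has measure at most $2j/\sqrt\delta$, we get
\[
\int V(Pg_k)\,b_k\le2j\big(V(\sqrt\delta)+\sqrt\delta\big).
\]
Since $\bar R$ tends to infinity first, it follows that
\begin{equation}\label{bal1}
\int g_0-\int g_n=\sum_{k<n}\int V(Pg_k)\,Pg_k=\Sigma+o(1),\qquad\Sigma:=\sum_{k<n}\int V(Pg_k)\,P'a_k .
\end{equation}
Put $\Sigma'=\eps\sum_{k<n}\int a_k$. The recursion for $a_k$ gives $\Sigma+\Sigma'=\int g_0-\int a_n$. Moreover, $\int a_n\le2j(1-\eps)^n=o(1)$. Thus
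\begin{equation}\label{bal2}
\Sigma+\Sigma'=\int g_0+o(1).
\end{equation}
In view of \eqref{bal1} and \eqref{bal2}, the estimate \eqref{goal} will follow from $\Sigma-\Sigma'=o(1)$.

\emph{Step 4: before a long jump, mass is lost at rate $\eps$.} Since $\eps\Sigma'\le2j\eps$, we have
\[
\Sigma-\Sigma'=\sum_{k<n}\int\big(V(Pg_k)-\eps\big)P'a_k+o(1).
\]
By the concavity of $V$ and the choice of $s$,
\[
|V(z)-\eps|\le\eps\Big(\frac zs+\theta+\one\{z<\theta^2s\}\Big)\qquad(0\le z\le1).
\]
By \eqref{sup} and $n\eps\le K$, the first two terms contribute at most $C\theta\sqrt K+C\theta K$. The third one contributes at most
\begin{equation}\label{third}
K\max_{k<n}\int\one\{Pg_k<\theta^2s\}\,P'a_k .
\end{equation}
Let $\ell=\theta^{-3/2}/s$, which we may assume is at least $2j$. Since $P'a_k\le Pg_k$, the part of this integral over $[-\ell,\ell]$ is at most $2\sqrt\theta$.

Outside $[-\ell,\ell]$, we use $P'a_k\le(P')^{k+1}P^{n_j+r}\one_{[-j,j]}$. The probability that one of the $n_j+r$ unrestricted steps has level greater than $j$ is at most $(n_j+1)\eps$. There are at most $n_{j+1}+1$ steps in all. The sum of those of level at most $j$ is centered, with variance at most
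\[
(n_{j+1}+1)(\eps_jR_j^2+C)\le\frac{CK}{(\theta s)^2},
\]
where we used $\eps\ge\mu(0)s$. By Chebyshev's inequality, the integral outside $[-\ell,\ell]$ is at most $C(\eps+K\theta)$. So \eqref{third} is at most $CK(\sqrt\theta+\eps+K\theta)=o(1)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\cP$ be given by Lemma \ref{half}. It is symmetric and has a density, so it is aperiodic and $\Gamma=\{0\}$. For $f\in\bigcup_j\cE_j$, the limit
\[
L(f)=\lim_{i\to\infty}2^iM_{n_i}(f)
\]
exists and is finite. More precisely,
\begin{equation}\label{unif}
|L(f)-2^jM_{n_j}(f)|\le\sum_{i\ge j}2^{i+1}\eta_i=\tfrac83(1-\mu(0))\,4^{-j}\qquad(f\in\cE_j).
\end{equation}
In particular, $I_0(u)=\lim_iM_{n_i}(u)=0$ for all $u\in\cC$, so $\Gamma_+=\emptyset$.

By \eqref{unif}, on each $\cE_j$ the functional $L$ is a uniform limit of $L^1$-continuous functionals. So it is $L^1$-continuous there, and $L(\theta u)\to0$ as $\theta\downarrow0$ for $u\in\cC$. Now $\exp(-2^iM_{n_i})$ is the generating functional of generation $n_i$ of the system started from a Poisson process of intensity $2^i\,dx$. By Lemma \ref{pp}, these stationary point processes converge in law to a stationary point process $\Theta$ with $F_\Theta=e^{-L}$ on $\cC$.

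Let $u\in\cC$, and let $f_k\in\cC$ increase to $Uu$. All these functions lie in one set $\cE_j$, so $F_\Theta(Uu)=\lim_ke^{-L(f_k)}=e^{-L(Uu)}$. By \eqref{qn},
\[
(1-V(q_n))M_n(u)\le M_n(Uu)\le M_n(u).
\]
Hence $L(Uu)=L(u)$, and $\Theta$ is cluster-invariant.

Take $u(x)=(1-|x|)^+$. Then $M_1(u)\ge1-\mu(0)$, and \eqref{unif} with $j=1$ gives $L(u)\ge\frac43(1-\mu(0))>0$. So $\Theta$ is non-trivial. Finally, if $\Theta$ had a finite intensity $c\,dx$, we would get
\[
1-e^{-L(u)}=1-F_\Theta(U^nu)\le c\,M_n(u)\xrightarrow[n\to\infty]{}0,
\]
which is a contradiction.
\end{proof}

\section{Further discussion}\label{disc}

\begin{rem}
No moment of order less than $2$ can replace $\HR$ in Theorem \ref{charac}. Let $k_i=2^{2^i}$ and $\mu(k_i)=i!\,k_i^{-2}$ for $i\ge1$, and put the remaining mass on $\{0,1\}$ so that the mean is $1$. Then $\E[N^p]<\infty$ for all $p<2$. However, at $x=k_i/\sqrt i$ we have
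\[
\E[N(N\wedge x)]\ge i!/\sqrt i,\qquad\E[(N\wedge x)^2]=O((i-1)!).
\]
So $\HR$ fails, and Theorem \ref{sharp} applies.
\end{rem}

\begin{rem}
Aperiodicity is needed for Theorems \ref{charac} and \ref{stat} in their present form. For the simple random walk on $\Z^3$ with binary branching, start from a Poisson process on the even sites or on the odd sites, each with probability $1/2$. The limit is cluster-invariant and lives on a single parity class, unlike the limits of homogeneous Poisson systems. Likewise, an equilibrium on $\Z^3$, viewed as a point process on $\R^3$, is not stationary in $\R^3$.
\end{rem}

One case is left open. Suppose that $\HR$ fails and that $\Gamma_+\neq\Gamma$. Lemmas \ref{mixture} and \ref{key} still apply. They show that every invariant law is a mixture of pure equilibria of the form
\[
L(u)=I_X(u)+\sigma_u(\Gamma\setminus\Gamma_+).
\]
By Theorem \ref{sharp}, the second term can be non-zero. We have no criterion deciding when this happens for a given pair $(\mu,\cP)$. When $\Gamma=\{0\}$, we also do not know whether this term is unique up to a constant factor.

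\end{document}
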